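\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\alt}{\operatorname{ALT}}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}

\begin{document}

\title{Optimal Set Families with a\\ Forbidden Alternating Pattern}
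\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The forbidden pattern problem of Karpas and Long asks how dense a family of binary words of length $n$ can be if no two members differ according to a prescribed sequence of $d$ plus signs and $d$ minus signs. For the alternating pattern, they proved that the density tends to zero when $d=o(\sqrt n)$, and asked how large $d$ may be. They also asked whether patterns can force a superpolynomially small density.

In this work, we answer both questions by means of clique covers. We show that the optimal density for the alternating pattern is $\Theta(d/n)$ for all $1\le d\le n/2$, so it tends to zero exactly when $d=o(n)$. We then show that, for every fixed $s$, the pattern $(\pl\mi\mi\pl)^s$ forces density $O(n^{-s})$. Furthermore, for arbitrary patterns, we extend the range in which the density is known to vanish from $d<c\log\log n$ to $d=o(2^{\sqrt{\log n}})$.
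\end{abstract}

\section{Introduction}

Many problems in extremal set theory and in coding theory ask for the largest family of binary words that avoids a given kind of difference. Usually the restriction concerns only the size of the difference, as in the Frankl--R\"odl theorem \cite{FR} or in codes for substitutions. For deletions, the order in which the differences occur matters as well.

Karpas and Long \cite{KL} formulated an ordered problem of this kind. Subtract one word from another, discard the zeros, and call the remaining sequence of signs the \emph{pattern} of the pair. A single pattern is then forbidden, and the task is to find the largest density of a family that avoids it.

Our approach comes from the work of Chrisnata, Kiah and Yaakobi \cite{CKY} on reconstruction codes. They bounded the size of a code by covering the space with cliques of words whose differences alternate in sign, and the bound matches a construction of Varshamov--Tenengolts (VT) type. We show that the alternating pattern has the same structure: a union of VT classes is optimal up to a constant factor, and clique covers prove it.

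Two new difficulties arise. The cliques must be much larger than those of \cite{CKY} while still covering the space evenly, and the two words that we find must differ in an exactly prescribed number of positions. For the first, we use random cliques in which every member is almost uniformly distributed. For the second, we combine several covers on disjoint sets of coordinates so that their errors add. The next section states the problem and our results.

\section{Preliminaries}

Logarithms are to base two and $[n]=\{1,\ldots,n\}$. We identify sets with binary words, and write $\mu(\F)=|\F|/2^n$ for the \emph{density} of $\F\subseteq\{0,1\}^n$.

\begin{definition}
For $\bx,\by\in\{0,1\}^n$, let $\pat(\bx,\by)$ be the sequence of signs of the nonzero entries of $\bx-\by$, read from left to right. A pattern is \emph{balanced of order $d$} if it has $d$ signs of each kind. The \emph{alternating pattern} of order $d$ is $\alt(d)=(\pl\mi)^d$.
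\end{definition}

Let $\cP$ be a set of nonempty patterns. A family is \emph{$\cP$-free} if $\pat(\bx,\by)\notin\cP$ for all of its members $\bx,\by$. We study
\[
\delta(n,\cP)\triangleq\max\{\mu(\F):\F\subseteq\{0,1\}^n\text{ is $\cP$-free}\},
\]
and write $\delta(n,P)$ when $\cP=\{P\}$. This quantity does not increase with $n$, and it is unchanged if all signs are reversed. Only balanced patterns are of interest, since the words of a suitable set of weights form a dense family avoiding any fixed unbalanced pattern.

\subsection{The Forbidden Pattern Problem}

The following bounds are, to our knowledge, the best available.

\begin{theorem}[Karpas and Long \cite{KL}]\label{thm:KL}
There is a constant $c>0$ such that $\delta(n,P)=o(1)$ for every balanced $P$ of order $d<c\log\log n$. If $P=\alt(d)$ or $P=\pl^d\mi^d$, then $\delta(n,P)=o(1)$ whenever $d=o(\sqrt n)$. For $P=\pl^d\mi^d$, this range is best possible.
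\end{theorem}

Their paper ends with the following questions.
\begin{enumerate}[(Q1)]
\item How large can $d$ be while $\delta(n,\alt(d))\to0$?
\item Are there lengths $n_k\to\infty$ and balanced patterns $P_k$ with $\delta(n_k,P_k)=n_k^{-\omega(1)}$?
\item Can the range $d<c\log\log n$ for arbitrary patterns be extended?
\end{enumerate}

\subsection{Alternating Patterns and Deletion Codes}

A lower bound for (Q1) comes from the VT syndrome $\operatorname{Syn}(\bx)=\sum_i ix_i$ \cite{Lev}. For $d=1$, the next construction is that of Graham and Sloane \cite{GS}.

\begin{proposition}\label{prop:vt}
For $1\le d\le n/2$, we have $\delta(n,\alt(d))\ge d/n$.
\end{proposition}

\begin{proof}
Suppose that $\pat(\bx,\by)=\alt(d)$, with differences at $j_1<\cdots<j_{2d}$. Then
\[
\operatorname{Syn}(\by)-\operatorname{Syn}(\bx)=\sum_{r=1}^d(j_{2r}-j_{2r-1})\in[d,n-d].
\]
Hence the words whose syndromes lie in $d$ given consecutive residues modulo $n$ form an $\alt(d)$-free family. The average density of these $n$ families is $d/n$.
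\end{proof}

For upper bounds, join $\bx$ and $\by$ in a graph $\G(n,\cP)$ if $\pat(\bx,\by)$ or $\pat(\by,\bx)$ is in $\cP$. The $\cP$-free families are the independent sets of this graph.

The cover in \cite{CKY} uses the cliques $\{\bu(01)^j(10)^{\ell-j}\bw:j\in[\ell]\}$, with $\ell=\Theta(\log n)$. Any two members of such a clique form an alternating pattern, but its order depends on the pair. We use the following weighted form of the clique cover bound.

\begin{lemma}\label{lem:cover}
Let $X_1,\ldots,X_k$ be random words that form a clique of $\G(n,\cP)$ whenever an event $\E$ occurs. If $\F$ is $\cP$-free, then $\sum_{i=1}^k\Pr(X_i\in\F,\ \E)\le1$.
\end{lemma}

\begin{proof}
On $\E$, at most one of the words lies in $\F$.
\end{proof}

\subsection{Main Contributions}

We prove three results.

\begin{itemize}
\item In Section~\ref{sec:alt}, we settle (Q1), and show that Proposition~\ref{prop:vt} is optimal up to a constant factor for every $d$.

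\begin{theorem}\label{thm:alt}
There is an absolute constant $C$ such that, for all $1\le d\le n/2$,
\[
\frac dn\le\delta(n,\alt(d))\le C\,\frac dn .
\]
In particular, $\delta(n,\alt(d))\to0$ if and only if $d=o(n)$.
\end{theorem}

In coding terms, avoiding $\alt(d)$ costs $\log(n/d)+O(1)$ redundant bits.

\item In Section~\ref{sec:super}, we settle (Q2) in the affirmative.

\begin{theorem}\label{thm:super}
For every $s\ge1$, there is a constant $C_s$ such that $\delta(n,(\pl\mi\mi\pl)^s)\le C_sn^{-s}$ for all $n$.
\end{theorem}

Choosing $n_s\to\infty$ with $n_s^{s/2}\ge C_s$ gives densities at most $n_s^{-s/2}$, as (Q2) requires. A shortened BCH code of distance $2d+1$ \cite{MS} shows that $\delta(n,P)\ge(2n)^{-d}$ for every $P$ of order $d$. So the exponent in Theorem~\ref{thm:super} is within a factor of two of the best possible for any pattern of the same order.

\item In Section~\ref{sec:general}, we extend the range in (Q3), although we do not determine the optimal one.

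\begin{theorem}\label{thm:general}
If $P$ is balanced of order $d\le n/2$, then $\delta(n,P)\le8d\,n^{-1/(\log d+3)}$. In particular, $\delta(n,P)=o(1)$ whenever $d=o(2^{\sqrt{\log n}})$.
\end{theorem}
\end{itemize}

\section{Upper Bound for Alternating Patterns}\label{sec:alt}

The main step allows the order of the pattern to vary by a factor of two. Set
\[
\A_D=\{\alt(e): D/2\le e\le D\}.
\]

\begin{proposition}\label{prop:approx}
There is an absolute constant $C_0$ such that $\delta(N,\A_D)\le C_0D/N$ for all integers $1\le D\le N$.
\end{proposition}

We may assume that $N\ge10^4D$, since otherwise the bound is trivial for $C_0\ge10^4$. The argument is arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:compose}, we show how to combine bounds on disjoint sets of coordinates.
\item In Sections~\ref{sec:small} and~\ref{sec:large}, we prove Proposition~\ref{prop:approx} for $D\le N^{1/4}$ and for $D>N^{1/4}$, respectively. Both proofs use cliques of size $\Omega(N/D)$.
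\item In Section~\ref{sec:exact}, we combine patterns of geometrically decreasing orders to reach the order $d$ exactly.
\end{itemize}

\subsection{Composing Moves}\label{sec:compose}

The next lemma iterates the standard argument behind Poincar\'e recurrence.

\begin{lemma}\label{lem:compose}
Let $W_1,\ldots,W_m\subseteq[n]$ be disjoint, and suppose that
\[
\mu(\F)>\sum_{t=1}^m\delta(|W_t|,\cP_t).
\]
Then there are nonempty families $\F=\F_0\supseteq\cdots\supseteq\F_m$ with the following property. For every $\bx\in\F_t$, some $\by\in\F_{t-1}$ agrees with $\bx$ outside $W_t$ and has $\pat(\bx,\by)\in\cP_t$.
\end{lemma}

\begin{proof}
Let $\F_t$ consist of the words of $\F_{t-1}$ for which such a $\by$ exists. For every fixing of the coordinates outside $W_t$, the corresponding part of $\F_{t-1}\setminus\F_t$ is $\cP_t$-free. Hence $\mu(\F_{t-1}\setminus\F_t)\le\delta(|W_t|,\cP_t)$, and so $\mu(\F_m)>0$.
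\end{proof}

We call the passage from $\bx$ to $\by$ a \emph{move} in the \emph{window} $W_t$. To apply the lemma, start in $\F_m$ and visit $W_m,\ldots,W_1$ in turn. At each window, either make a move or stay, and this decision may depend on the earlier moves. The first and last words both lie in $\F$. As the windows are disjoint, their difference on $W_t$ is exactly the one created at that window.

\subsection{Cliques for Small Orders}\label{sec:small}

\begin{lemma}\label{lem:small}
If $D\le N^{1/4}$ and $N\ge10^4D$, then $\delta(N,\alt(D))=O(D/N)$.
\end{lemma}

\begin{proof}
Take $D$ disjoint intervals $W_1,\ldots,W_D$ of length $L=\lfloor N/D\rfloor$, and set $k=\lfloor L/8\rfloor\ge N/(9D)$. Choose a word $Z$ and numbers $r_1,\ldots,r_D\in[k]$, uniformly and independently. Let $\E$ be the event that $Z$ has at least $2k$ zeros in each interval.

On $\E$, obtain $X_i$ from $Z$ by changing the $(r_w+i)$th zero of each $W_w$ to a one, for $i\in[k]$. Then $\pat(X_i,X_j)=\alt(D)$ whenever $i<j$.

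Suppose that $\bx$ has at least $2k$ zeros in each interval. Let $m_{w,i}$ be the number of ones of $\bx$ between the $i$th and the $(i+k)$th zero of $W_w$. Each of these ones may be the changed position, for exactly one value of $r_w$. Therefore
\begin{equation}\label{eq:small}
\Pr(X_i=\bx,\ \E)=2^{-N}\prod_{w=1}^D\frac{m_{w,i}}k .
\end{equation}
Call such a word \emph{regular} if $m_{w,i}\ge k-k/(2D)$ for all $w$ and $i$. For regular words, \eqref{eq:small} is at least $2^{-N}/2$.

In a uniform word, a given interval has fewer than $2k$ zeros with probability at most $e^{-L/8}$. If $m_{w,i}<k-k/(2D)$, then at least $k$ of the $\lfloor2k-k/(2D)\rfloor$ bits after the $i$th zero are zeros, where we pad with fair bits if needed. By Hoeffding's inequality, this has probability at most
\[
\exp\bigl(-k/(16D^2)\bigr)\le\exp\bigl(-N^{1/4}/144\bigr).
\]
By a union bound, the irregular words have density $O(1/N)$. For an $\alt(D)$-free family $\F$, Lemma~\ref{lem:cover} now gives $\frac k2(\mu(\F)-O(1/N))\le1$.
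\end{proof}

\subsection{Cliques for Large Orders}\label{sec:large}

For large $D$, the product in \eqref{eq:small} fluctuates too much to give an even cover. We therefore replace the fixed intervals by random ones, and regard the coordinates as the cycle $\mathbb Z_N$. Set
\[
k=\left\lfloor\frac{N}{10^4D}\right\rfloor,\qquad a=\frac{3D}{2N},\qquad M=1200k .
\]
Choose a uniform word $Z$, and \emph{mark} each of its ones independently with probability $a$. For every position $p$, choose an independent exponential variable $E_p$ of mean one, and put
\[
\ell_{i,p}=\lceil20\,i\,E_p\rceil\qquad\text{for }i\in[k].
\]

Suppose that there is at least one mark. The \emph{segment} of a mark $p$ starts at $p$ and ends just before the next mark. Define $c_i:\mathbb Z_N\to\{0,1\}$ on this segment as follows. It equals $1$ before the $\ell_{i,p}$th zero of the segment, and $0$ from that zero onwards. If the segment has fewer than $\ell_{i,p}$ zeros, it equals $1$ throughout. Let
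\begin{equation}\label{eq:carrier}
X_i(p)=Z(p)+c_i(p-1)-c_i(p).
\end{equation}
Since $c_i$ increases only at ones of $Z$ and decreases only at zeros, $X_i$ is a binary word. One may think of $c_i$ as a carrier that picks up a marked one and drops it on a later zero.

\begin{example}
Let $Z=1001010010$, with marks at positions $1$ and $6$. Suppose that the three lengths $\ell_{i,p}$ are $1,2,4$ at the first mark and $1,2,3$ at the second. Then
\begin{align*}
X_1&=0101001010,\\
X_2&=0011000110,\\
X_3&=0001010011.
\end{align*}
The third carrier is still full at position $6$, so it leaves that one in place. All three pairs form $\alt(2)$. \qed
\end{example}

For a single $i$, the map $Z\mapsto X_i$ is one row of the stochastic six-vertex model, which is known to preserve Bernoulli measures \cite{GwS,BCG}. We prove the finite statement that we need.

\begin{lemma}\label{lem:uniform}
For every $i\in[k]$ and $\mathcal H\subseteq\{0,1\}^N$,
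\[
\Pr(\text{there is a mark and }X_i\in\mathcal H)\le\mu(\mathcal H)+e^{-3D/4}.
\]
\end{lemma}

\begin{proof}
For fixed $i$, the variables $\ell_{i,p}$ are independent and geometric with parameter $b=1-e^{-1/(20i)}$. So we may generate $c=c_i$ in another way. \emph{Flag} each zero of $Z$ independently with probability $b$. Then $c(p)=1$ at marks, $c(p)=0$ at flagged zeros, and $c(p)=c(p-1)$ elsewhere.

Fix a word $\bx$ and a function $c$. By \eqref{eq:carrier}, they determine $Z$. Given $Z$, the probability that the marks and flags are consistent with $c$ is $\prod_pT_{x_p}(c(p-1),c(p))$, where rows and columns are indexed by $0,1$ and
\[
T_0=\begin{pmatrix}1&a\\0&1-b\end{pmatrix},\qquad
T_1=\begin{pmatrix}1-a&0\\b&1\end{pmatrix}.
\]
Summing over $c$, the probability that there is a mark and $X_i=\bx$ is at most $2^{-N}\operatorname{tr}(T_{x_1}\cdots T_{x_N})$.

Conjugation by $\operatorname{diag}(b,a)$ exchanges the off-diagonal entries $a$ and $b$, after which all columns of both matrices sum to one. Hence the product has eigenvalue $1$, and its other eigenvalue is its determinant. Writing $|\bx|$ for the weight of $\bx$, the trace is
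\[
1+(1-a)^{|\bx|}(1-b)^{N-|\bx|}\le1+(1-a)^{|\bx|}.
\]
Finally, $2^{-N}\sum_{\bx}(1-a)^{|\bx|}=(1-a/2)^N\le e^{-3D/4}$.
\end{proof}

Next, we check that the words usually form a clique. Call a mark $p$ \emph{good} if $E_p\in[1/20,20]$ and the next $M$ positions contain no mark and at least $M/3$ zeros. Let $\E$ be the event that there are at most $D$ marks and at least $D/2$ good marks.

\begin{lemma}\label{lem:clique}
On $\E$, the words $X_1,\ldots,X_k$ form a clique of $\G(N,\A_D)$. Moreover, $\Pr(\E)\ge1-2e^{-\gamma D}$ for an absolute constant $\gamma>0$.
\end{lemma}

\begin{proof}
Let $i<j$. Since $\ell_{i,p}\le\ell_{j,p}$ for all $p$, the function $g=c_j-c_i$ takes values in $\{0,1\}$. By \eqref{eq:carrier},
\[
X_i(p)-X_j(p)=g(p)-g(p-1).
\]
So the signs of $X_i-X_j$ alternate around the cycle. One of $\pat(X_i,X_j)$ and $\pat(X_j,X_i)$ is $\alt(e)$, where $e$ is the number of maximal arcs on which $g=1$.

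The function $g$ vanishes at every mark, and each segment contains at most one such arc. If $p$ is good, then
\[
\ell_{1,p}<\cdots<\ell_{k,p}\le400k=M/3,
\]
and so its segment contains exactly one. Thus $D/2\le e\le D$ on $\E$.

The number of marks is binomial with mean $3D/4$, so it exceeds $D$ with probability at most $e^{-D/36}$. A given mark is good with probability at least
\[
(e^{-1/20}-e^{-20})\bigl(1-Ma/2-e^{-M/18}\bigr)\ge0.95\cdot0.9,
\]
because $Ma/2\le0.09$ and $M\ge1200$. The expected number of good marks is therefore at least $0.6D$.

Split the cycle into arcs with lengths in $[M,2M)$. There are at most $N/M\le17D$ of them, and the random choices in different arcs are independent. Each arc holds at most two good marks. Changing the choices in one arc affects only the marks in that arc and in the preceding one, so it changes the number of good marks by at most four. By McDiarmid's inequality \cite{McD}, there are fewer than $D/2$ good marks with probability at most $\exp(-2(0.1D)^2/(16\cdot17D))$.
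\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
If $D\le N^{1/4}$, use Lemma~\ref{lem:small}, as $\alt(D)\in\A_D$. Otherwise, let $\F$ be $\A_D$-free. Applying Lemma~\ref{lem:uniform} to the complement of $\F$, and then Lemma~\ref{lem:clique}, we obtain
\begin{align*}
\Pr(X_i\in\F,\ \E)&\ge\Pr(\E)-\bigl(1-\mu(\F)\bigr)-e^{-3D/4}\\
&\ge\mu(\F)-2e^{-\gamma D}-e^{-3D/4}.
\end{align*}
Since $D>N^{1/4}$, the last two terms are $O(1/N)$. By Lemma~\ref{lem:cover}, $\mu(\F)\le1/k+O(1/N)=O(D/N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alt}}\label{sec:exact}

The lower bound is Proposition~\ref{prop:vt}. For the upper bound, we may assume that $d\le n/14$. Let $S=\lfloor\log d\rfloor$. For each $0\le s\le S$, take two intervals of length
\[
N_s=\left\lfloor\tfrac17\,n\,2^{(s-S)/2}\right\rfloor\ge\tfrac1{14}\,n\,2^{(s-S)/2}\ge2^s,
\]
and assign the set $\A_{2^s}$ to both. All these intervals can be chosen disjoint, since $2/(1-2^{-1/2})<7$. By Proposition~\ref{prop:approx},
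\[
\sum_{s=0}^S2\,\delta(N_s,\A_{2^s})\le\frac{28C_02^S}n\sum_{s=0}^S2^{(s-S)/2}\le\frac{96C_0d}n .
\]

Suppose that $\mu(\F)>96C_0d/n$. Apply Lemma~\ref{lem:compose}, numbering the windows so that they are visited in decreasing order of $s$. Let $R$ be $d$ minus the total order of the moves made so far. At a window of scale $s$, make a move if $R\ge2^s$, and stay otherwise.

A move at scale $s$ lowers $R$ by at least $2^{s-1}$ and at most $2^s$, so $R$ never becomes negative. If $R<2^{s+1}$ before the two windows of scale $s$, then $R<2^s$ after them. Initially $R=d<2^{S+1}$, and hence $R=0$ at the end.

The pattern of the first and last words is a concatenation of alternating patterns of total order $d$. This is $\alt(d)$, so $\F$ is not $\alt(d)$-free. \qed

\section{Patterns with Superpolynomial Decay}\label{sec:super}

In this section, we prove Theorem~\ref{thm:super}. We first find a move that is available at density $n^{-s}$, but whose signs we cannot choose. We then interleave this move with a reversed copy so that the unknown signs no longer matter. We need the following result.

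\begin{theorem}[Frankl and F\"uredi \cite{FF}]\label{thm:FF}
Let $0\le t<R$. A family of $R$-subsets of an $m$-set, no two of which meet in exactly $t$ elements, has $O_R(m^{\max\{t,R-t-1\}})$ members.
\end{theorem}

Fix $s$ and set $R=2s-1$. Let $\Q$ be the set of vectors in $\{-1,0,1\}^R$ with exactly $s$ nonzero entries.

\begin{definition}
A \emph{frame} is a list of $R$ disjoint intervals of a common length $L$. For $Q\in\Q$, there is a \emph{$Q$-move} from $\bx$ to $\by$ if the words agree outside the frame, and their pattern on the $\rho$th interval is $\pl\mi$, empty, or $\mi\pl$ according as $Q_\rho$ is $1$, $0$, or $-1$.
\end{definition}

\begin{lemma}\label{lem:frame}
There is $\varepsilon=O_s(L^{-s})$ such that every family with no $Q$-move in a given frame, for any $Q\in\Q$, has density at most $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\F$ be such a family. Count the pairs $(\bz,T)$ in which $T$ contains one zero of $\bz$ from each interval, and changing these zeros to ones gives a member of $\F$.

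For fixed $\bz$, two sets $T$ that meet in exactly $s-1$ elements would give a $Q$-move. By Theorem~\ref{thm:FF}, there are $O_s(L^{s-1})$ sets for each $\bz$. On the other hand, a member of $\F$ with at least $L/4$ ones in each interval arises from at least $(L/4)^R$ pairs. Hence
\[
\bigl(\mu(\F)-Re^{-L/8}\bigr)(L/4)^{2s-1}\le O_s(L^{s-1}). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:twosided}
For every frame and every family $\F$, there are $Q\in\Q$ and $\F'\subseteq\F$ with
\[
\mu(\F')\ge\bigl(\mu(\F)-2^{|\Q|}\varepsilon\bigr)/|\Q|,
\]
such that each word of $\F'$ has both a $Q$-move and a $(-Q)$-move into $\F$.
\end{lemma}

\begin{proof}
For $\bx\in\F$, let $S(\bx)$ be the set of those $Q$ for which $\bx$ has a $Q$-move into $\F$. Call $\bx$ \emph{one-sided} if $S(\bx)$ contains no pair $Q,-Q$.

A $Q$-move from $\bx$ to $\by$ within $\F$ puts $Q$ in $S(\bx)$ and $-Q$ in $S(\by)$. So no move joins two one-sided words with the same set $S(\cdot)$. By Lemma~\ref{lem:frame}, the one-sided words have density at most $2^{|\Q|}\varepsilon$. Each remaining word has some pair $Q,-Q$, and we take the most popular one.
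\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Set $K=s|\Q|+1$ and $L=\lfloor n/(RK^R)\rfloor$. We may assume that $L\ge1$. Take $R$ consecutive \emph{sections} of $[n]$, each consisting of $K^R$ intervals of length $L$. Label the intervals of the $\rho$th section by the vectors $v\in[K]^R$, so that $v_\rho$ is nondecreasing from left to right. The intervals labelled $v$ form a frame, and these $K^R$ frames are disjoint.

Starting with $\F$, apply Lemma~\ref{lem:twosided} to each frame in turn, always to the family produced by the previous step. This gives a decreasing chain of families, and a vector $Q(v)$ for every frame $v$. The number of steps depends only on $s$. So, for a suitable $C_s$, the last family is nonempty whenever $\mu(\F)>C_sn^{-s}$.

Some $Q\in\Q$ equals $Q(v)$ for at least $K^R/|\Q|>sK^{R-1}$ labels. The grid $[K]^R$ is covered by at most $sK^{R-1}$ lines parallel to $Q$, since the first grid point of such a line lies on one of $s$ fixed faces. Hence there are labels $v$ and $v'=v+hQ$, with $h\ge1$, such that $Q(v)=Q(v')=Q$.

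Start in the last family. Make a $Q$-move in frame $v$ and a $(-Q)$-move in frame $v'$, beginning with whichever frame was processed later. Both moves are available, since the families are nested, and we end in $\F$. Consider the resulting difference on section $\rho$.
\begin{itemize}
\item If $Q_\rho=1$, then $v_\rho<v'_\rho$. We read $\pl\mi$ in frame $v$, followed by $\mi\pl$ in frame $v'$.
\item If $Q_\rho=-1$, then $v'_\rho<v_\rho$. We read $\pl\mi$ in frame $v'$, followed by $\mi\pl$ in frame $v$.
\item If $Q_\rho=0$, the section is unchanged.
\end{itemize}
Exactly $s$ sections change, so the pattern is $(\pl\mi\mi\pl)^s$.
\end{proof}

\section{Improvements for Arbitrary Patterns}\label{sec:general}

Finally, we prove Theorem~\ref{thm:general}. Call a nonempty balanced pattern \emph{primitive} if each of its nonempty proper prefixes has more plus signs than minus signs. Every balanced pattern is a concatenation of primitive patterns and their negatives.

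A primitive pattern $P$ consists of a plus sign, a concatenation of primitive patterns, and a minus sign. Choose an inner factor of largest order, and repeat the process inside it. This is the heavy path decomposition of \cite{ST}. If $P$ has order $d$, it gives
\begin{equation}\label{eq:heavy}
P=\pl\,U_1\,\pl\cdots U_{a-1}\,\pl\;\mi\,V_1\,\mi\cdots V_{a-1}\,\mi
\end{equation}
with $a\ge1$ displayed signs of each kind. Every $U_r$ and $V_r$ is a possibly empty concatenation of primitive \emph{factors}. These factors have order at most $d/2$ each, and total order $d-a$.

\begin{lemma}\label{lem:primitive}
Let $k\ge1$, and let $P$ be primitive of order $d$. If $n\ge\Lambda(d)\triangleq d\,k^{\lfloor\log d\rfloor+3}$, then $\delta(n,P)\le2d/k$.
\end{lemma}

\begin{proof}
We use induction on $d$, with $P$ written as in \eqref{eq:heavy}. When $d=1$, there are no factors and the argument below needs no induction hypothesis.

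Arrange $k$ \emph{groups} of coordinates from left to right. Each group contains $a$ \emph{slots} of length $k^2$. Between its $r$th and $(r+1)$th slots, place one interval for each factor of $U_r$, in order, and then one for each factor of $V_r$. We call these its $U$-windows and $V$-windows. A factor of order $e$ receives a window of length $\Lambda(e)$. A group thus has length at most $d\,k^{\lfloor\log d\rfloor+2}$, and all groups fit in $[n]$.

Let $\F$ be $P$-free. Choose the bits in all slots uniformly. Obtain $X_i$ from them by changing a uniformly chosen zero to a one in each slot of group $i$. Let
\[
\F_i=\{\bw:(X_i,\bw)\in\F\},
\]
where $\bw$ ranges over the assignments to the coordinates outside the slots. If a slot of group $i$ has no zero, set $\F_i=\varnothing$.

Changing a random zero raises the weight of a slot by one, and leaves it uniform given its weight. The total variation distance from the uniform distribution is therefore at most the largest probability of a $\operatorname{Bin}(k^2,1/2)$ variable, which is at most $1/k$. Hence
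\begin{equation}\label{eq:tv}
\mathbb E\,\mu(\F_i)\ge\mu(\F)-a/k .
\end{equation}

Now fix the random choices. Let $\F_i^+$ be the set of $\bw$ for which some $\bu\in\F_i$ has the following property: $\bu-\bw$ forms the assigned factor in each $U$-window of group $i$, and vanishes elsewhere. Similarly, let $\F_i^-$ be the set of $\bw$ for which some $\bv\in\F_i$ has $\bw-\bv$ forming the assigned factors in the $V$-windows of group $i$, and vanishing elsewhere.

The family $\F_i\setminus\F_i^+$ contains no pair $\bu,\bw$ of the first kind, and $\F_i\setminus\F_i^-$ contains no pair $\bw,\bv$ of the second. By Lemma~\ref{lem:compose} and the induction hypothesis, their densities sum to at most $2(d-a)/k$. So
\begin{equation}\label{eq:both}
\mu(\F_i^+\cap\F_i^-)\ge\mu(\F_i)-2(d-a)/k .
\end{equation}

If $i<j$ and $\bw\in\F_i^+\cap\F_j^-$, then the corresponding words $(X_i,\bu)$ and $(X_j,\bv)$ of $\F$ form the pattern \eqref{eq:heavy}. This is impossible, so the $k$ sets $\F_i^+\cap\F_i^-$ are disjoint. Summing \eqref{eq:both} over $i$ and using \eqref{eq:tv}, we get
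\[
k\,\mu(\F)\le1+a+2(d-a)\le2d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set $h=\lfloor\log d\rfloor+3$ and $k=\lfloor(n/d)^{1/h}\rfloor\ge1$. Write $P$ as a concatenation of primitive patterns and their negatives. Give each part, of order $e$ say, an interval of length $ek^h$, in order from left to right. By Lemmas~\ref{lem:compose} and~\ref{lem:primitive},
\[
\delta(n,P)\le2d/k\le4d\,(d/n)^{1/h}\le8d\,n^{-1/(\log d+3)}.
\]
If $\log d=\sqrt{\log n}-w$ with $w\ge3$, then
\[
\frac{\log n}{\log d+3}\ge\sqrt{\log n}+w-3,
\]
and the bound is at most $2^{6-2w}$. This tends to zero as $w\to\infty$.
\end{proof}

Table~\ref{tab} compares our results with those of \cite{KL}. For arbitrary patterns, Theorem~\ref{thm:KL} shows that the range cannot go beyond $d=o(\sqrt n)$. Whether it reaches that far remains open.

\begin{table}[!h]
\centering
\renewcommand{\arraystretch}{1.3}
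\begin{tabular}{|l|c|c|}
\hline
Question & Known \cite{KL} & This work\\
\hline\hline
$\delta\to0$ for $\alt(d)$ & $d=o(\sqrt n)$ & iff $d=o(n)$\\
Superpolynomial decay & open & yes\\
$\delta\to0$ for all patterns & $d<c\log\log n$ & $d=o(2^{\sqrt{\log n}})$\\
\hline
\end{tabular}
\caption{Results on families with a forbidden balanced pattern}\label{tab}
\end{table}

\end{document}
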